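\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\def\g{\gamma}
\def\rd{\mathrm d}
\def\adj{\operatorname{adj}}
\def\tr{\operatorname{tr}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{re}{Remark}
\newenvironment{rem}{\begin{re}\rm}{\end{re}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Poisson brackets, separation of variables and Hamiltonization\\ for two nonholonomic systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Chaplygin and the Borisov--Mamaev--Fedorov balls in $\mathbb R^n$, with any mass tensor having distinct eigenvalues, on the invariant manifolds which at $n=3$ are the zero levels of the linear integrals. For every $n$ we construct a global pair of compatible Poisson brackets, variables of separation, and a mapping between the invariant tori of the two systems in a Brun field. For $n\ge4$ we prove that neither of the free systems is Hamiltonian with respect to any smooth symplectic form after any change of time.
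\end{abstract}

\section{Introduction}

Chaplygin integrated the equations of a balanced ball rolling on a plane by combining a change of time with a separation of variables \cite{ch03}. Borisov and Fedorov found a second integrable case, in which the ball rolls over a sphere \cite{bf95}. On the zero level of its linear integral this case was solved by the same two steps \cite{bfm08}.

Tsiganov \cite{ts11} showed that the variables of separation of both systems can be obtained without a change of time. On the zero level he constructed pairs of compatible Poisson bivectors, which are deformations of the Turiel bivectors \cite{tur} by tensor fields with torsion. He left open the geometric meaning of these deformations and the construction of a mapping between the two systems. For the ball on a sphere at nonzero levels, a Poisson bracket was later found in \cite{ts13}, and the invariant foliation was identified with that of the Clebsch system in \cite{bm13}. All these results concern $\mathbb R^3$.

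The ball on a hyperplane in $\mathbb R^n$ was introduced by Fedorov and Kozlov \cite{fk95}. Jovanovi\'c \cite{jo10} proved that at zero momentum it is Hamiltonizable and integrable for a special family of inertia operators. For $n\geq4$ these operators are in general not those of a rigid body. Axially symmetric bodies were treated in \cite{gn19}. The ball on a sphere in $\mathbb R^n$ was introduced in \cite{jo18}, where its Hamiltonization and integrability are posed as an open problem. Integrable cases with an additional no-twist constraint are given in \cite{gj19}.

Let $\g\in S^{n-1}$ be the normal at the contact point and $\omega\in so(n)$ the angular velocity, both in the body frame. We take the mass tensor
\[
\mathbf I=\mathrm{diag}(I_1,\dots,I_n),\qquad 0<I_1<\dots<I_n,
\]
and denote by $d>0$ the product of the mass and the squared radius of the ball. The angular momentum about the contact point is
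\begin{equation}\label{mom}
M=K\omega+\omega K,\qquad K=\mathbf I+d\,\g\g^\top ,
\end{equation}
and the equations of motion are
\begin{equation}\label{eqm}
\dot M=[M,\omega]+\varepsilon\,\g\wedge\mathbf I\g,\qquad \dot\g=-\kappa\,\omega\g .
\end{equation}
Here $x\wedge y=xy^\top-yx^\top$, and below $\langle M,\omega\rangle=-\frac12\tr M\omega$. The value $\kappa=1$ gives the Chaplygin system, and $\kappa=-1$ gives the Borisov--Mamaev--Fedorov system. The free equations, $\varepsilon=0$, are derived in \cite{fk95,jo18}. The term with $\varepsilon$ is the torque of the Brun potential $-\kappa\varepsilon(\g,\mathbf I\g)/2$; for $n=3$ see \cite{koz85,bm02}.

Our aim is to carry the construction of \cite{ts11} to all dimensions, and to decide whether it still leads to a Hamiltonian system. The results are the following.
\begin{itemize}
\item For all $n$, $d$ and $\varepsilon$, both systems have a global pair of compatible Poisson brackets, with integrals in bi-involution, and the variables separate on a hyperelliptic curve (Propositions \ref{p-neu} and \ref{p-sep}).
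\item An explicit diffeomorphism, which preserves both brackets, maps the invariant tori of one system onto those of the other with a changed value of $\varepsilon$ (Proposition \ref{p-map}).
\item For all $n\geq4$ and all $d>0$ the free systems have no Hamiltonization, and on some of their tori the flow cannot be linearized (Proposition \ref{p-non}).
\end{itemize}

\subsection{Zero level of the linear integral}

Put $\delta=d/2$ and
\[
\mathbf B=\mathrm{diag}(B_1,\dots,B_n)=\begin{cases}\mathrm{Id},&\kappa=1,\\ \mathbf I+\delta,&\kappa=-1,\end{cases}
\qquad e=\mathbf B\g,\qquad s=\frac{e}{|e|}.
\]
Our phase space is
\[
\mathcal M_\kappa=\{(\g,M):\ |\g|=1,\ e\wedge M=0\},
\]
where $e\wedge M$ is a trivector. At $n=3$ this is the level $C_2=0$ of \cite{ts11}. On $\mathcal M_\kappa$ we have $M=s\wedge m$ with $m=-Ms\perp s$, so that $\mathcal M_\kappa\simeq T^*S^{n-1}$.

This manifold is invariant. Indeed, (\ref{mom}) gives $M\g=(\mathbf I+\delta)\omega\g+\omega(\mathbf I+\delta)\g$, and hence
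\begin{equation}\label{edot}
\dot e=-\omega e\quad(\kappa=1),\qquad \dot e=M\g-\omega e\quad(\kappa=-1).
\end{equation}
The terms $-\omega e$ and $[M,\omega]$ only rotate the trivector $e\wedge M$. The remaining terms $M\g\wedge M$ and $e\wedge\g\wedge\mathbf I\g$ vanish on $\mathcal M_\kappa$.

\subsection{Spheroconical coordinates}

We recall some standard facts, see \cite{mo80}. For a symmetric matrix $C$, let $C_s$ be its compression to $s^\perp$ and let $W=(C-z)^{-1}$. Jacobi's identity for complementary minors gives, for $m\perp s$,
\begin{equation}\label{jac}
\begin{aligned}
\det(C-z)\,(s,Ws)&=\det(C_s-z),\\
\det(C-z)\,\langle s\wedge m,\,W(s\wedge m)W\rangle&=(m,\adj(C_s-z)\,m).
\end{aligned}
\end{equation}

Let $\mathbf A=\mathbf I^2=\mathrm{diag}(A_1,\dots,A_n)$ and $L=\mathbf A_s$. Then $L$ is a torsionless $(1,1)$ tensor field on the sphere. Its eigenvalues $z_k\in[A_k,A_{k+1}]$ are the spheroconical coordinates, and
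\[
s_i^2=\frac{\det(L-A_i)}{D_i},\qquad D_i=\prod_{j\ne i}(A_j-A_i).
\]
The coordinate vectors $\partial_k s$ are orthogonal eigenvectors of $L$, with
\begin{equation}\label{len}
|\partial_ks|^2=-\frac{\Pi_k}{4\det(\mathbf A-z_k)},\qquad \Pi_k=\prod_{l\neq k}(z_l-z_k).
\end{equation}

For $w=\mathrm{diag}(w_1,\dots,w_n)$ define a symmetric operator $G_w$ on $s^\perp$ by
\[
(m,G_wm)=\sum_{i<j}\frac{w_i-w_j}{A_i-A_j}\,(s_im_j-s_jm_i)^2 .
\]
By (\ref{jac}),
\begin{equation}\label{res}
G_w=\frac{\adj(L+t)}{\det(\mathbf A+t)}\qquad\mbox{for}\quad w=-(\mathbf A+t)^{-1}.
\end{equation}
These $w$ span all diagonal matrices. Hence every $G_w$ commutes with $L$, and its eigenvalue on $\partial_ks$ is
\begin{equation}\label{eig}
(s,w(\mathbf A-z_k)^{-1}s)=-\sum_i\frac{w_i}{D_i}\prod_{l\ne k}(z_l-A_i).
\end{equation}

\section{Integrals of motion and change of momenta}

\subsection{Generating polynomial}

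Let $R=(K-\mu)^{-1}$ and $\Delta(\mu)=\det(K-\mu)$. We set
\[
Z(\mu)=Z^0(\mu)+\frac{\kappa\varepsilon}{d}\,\Delta(\mu),\qquad Z^0(\mu)=\Delta(\mu)\,\langle M,R\omega R\rangle .
\]
In an orthonormal eigenbasis of $K$, with eigenvalues $k_i$,
\begin{equation}\label{zk}
\langle M,R\omega R\rangle=\sum_{i<j}\frac{M_{ij}^2}{(k_i+k_j)(k_i-\mu)(k_j-\mu)} .
\end{equation}
So $Z^0$ is a polynomial with leading term $(-\mu)^{n-2}\langle M,\omega\rangle$. For constant $K$, (\ref{zk}) generates Manakov's quadratic integrals \cite{man}.

\begin{prop}\label{p-int}
The polynomial $Z(\mu)$ is constant along the flow (\ref{eqm}) on $\mathcal M_\kappa$.
\end{prop}

\begin{pf}
Put $N=K-\mu$, $\Omega=R\omega R$ and $\Omega(x,x')=(x,\Omega x')$. Let $v=\omega\g$ and $y=N\g$, so that $Rv=\Omega y$.

By (\ref{zk}), the change of $M$ at fixed $K$ contributes $2\Delta\langle\dot M,\Omega\rangle$ to $\dot Z^0$. The term $[M,\omega]=[N,\omega^2]$ is orthogonal to $\Omega$. The torque $\varepsilon\,\g\wedge y$ contributes $2\varepsilon\Delta\,\Omega(\g,y)$. Next, $\dot K=-\kappa d\,\Gamma$ with $\Gamma=v\g^\top+\g v^\top$, so that $\dot\Delta=-2\kappa d\,\Delta\,\Omega(\g,y)$. Thus the torque cancels against $\kappa\varepsilon\dot\Delta/d$.

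It remains to differentiate $Z^0$ in the direction $K'=\Gamma$, $M'=0$. We have $K\omega'+\omega'K=-\Gamma\omega-\omega\Gamma$ and $R'=-R\Gamma R$. Therefore
\begin{align*}
\langle M,\Omega\rangle'&=\tr(\Gamma\Omega\omega)+\tr(\Gamma\Omega MR)\\
&=(\g,\Omega\omega v)+(\g,\Omega MRv)+(v,\Omega MR\g).
\end{align*}
Since $RMR=\omega R+R\omega+2\mu\Omega$, the matrix $\Omega MR-\Omega\omega$ is symmetric. Hence the first and third terms add up to the second, and $\langle M,\Omega\rangle'=2(\g,\Omega M\Omega y)$. Using $\Delta'=2\Delta\,\Omega(\g,y)$ and $M=s\wedge m$, we get
\[
(Z^0)'=2\Delta\bigl(\Omega(s,m)\Omega(\g,y)-\Omega(s,\g)\Omega(m,y)+\Omega(s,y)\Omega(m,\g)\bigr).
\]
The bracket is the Pfaffian of $\Omega$ on the vectors $s,m,\g,y$. It vanishes because $s$ is a linear combination of $\g$ and $y$.
\end{pf}

We shall use the integrals
\[
F_i=\frac{B_i^2\,Z(I_i)}{\prod_{j\ne i}(I_j-I_i)},\qquad i=1,\dots,n .
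\]

\subsection{Change of momenta}

Define two operators on $s^\perp$ by the following table.
\[
\begin{array}{lll}
\kappa=1:\quad& G=G_{\mathbf I},\quad&\Theta=G_{\mathbf A+d\mathbf I},\\[2pt]
\kappa=-1:\quad& G=G_{-\mathbf B^{-1}},\quad&\Theta=|e|^2\,G_{-\mathbf B^{-2}} .
\end{array}
\]
Their eigenvalues on $\partial_ks$ will be denoted by $g_k$ and $\theta_k$. In both cases
\[
(m,Gm)=\sum_{i<j}\frac{M_{ij}^2}{B_iB_j(I_i+I_j)},\qquad
(m,\Theta m)=|e|^2\sum_{i<j}\frac{I_i+I_j+d}{I_i+I_j}\,\frac{M_{ij}^2}{B_i^2B_j^2},
\]
so $G$ and $\Theta$ are positive definite. Consequently
\begin{equation}\label{Phi}
\Phi_\kappa:\ (\g,M)\mapsto(s,p),\qquad p=\Theta^{-1/2}m ,
\end{equation}
is a real analytic diffeomorphism of $\mathcal M_\kappa$ onto $T^*S^{n-1}$, linear on the fibres.

\begin{prop}\label{p-neu}
In the variables (\ref{Phi}) we have
\begin{equation}\label{uhl}
F_i=h\,s_i^2+\sum_{j\neq i}\frac{(s_ip_j-s_jp_i)^2}{A_j-A_i},\qquad \sum_i\frac{F_i}{B_i^2}=\kappa\varepsilon .
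\end{equation}
Here $h=\sum F_i$ equals $\varepsilon$ at $\kappa=1$, and equals $-\langle M,M\rangle-\varepsilon|e|^2$ at $\kappa=-1$. Moreover,
\begin{equation}\label{sdot}
\dot s=\kappa\,G\,\Theta^{-1/2}p .
\end{equation}
\end{prop}

\begin{pf}
Let $z=\mu^2$. Since
\[
K^2=\mathbf A+d\bigl((\mathbf I+\delta)\g\g^\top+\g\g^\top(\mathbf I+\delta)\bigr),
\]
the compression of $K^2$ to $s^\perp$ is $L$ in both cases. So (\ref{zk}) and (\ref{jac}) give
\begin{equation}\label{bez}
Z(\mu)\Delta(-\mu)-Z(-\mu)\Delta(\mu)=2\mu\,(m,\adj(L-z)\,m).
\end{equation}

Put $W=(\mathbf A-z)^{-1}$ and
\[
u=(e,We)=|e|^2\,\frac{\det(L-z)}{\det(\mathbf A-z)},\qquad \theta=(e,wWe),
\]
where $w$ is the matrix in the definition of $\Theta$. By (\ref{eig}), $\theta=\theta_k$ at $z=z_k$. We have
\[
\frac{\Delta(\mu)}{\det(\mathbf I-\mu)}=1+d\,(\g,(\mathbf I+\mu)W\g)=
\begin{cases}\theta+(d\mu-z)u,&\kappa=1,\\ (\mu-\delta)^2\theta+u,&\kappa=-1.\end{cases}
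\]
Let $q(\mu)=\det(\mathbf I-\mu)$ at $\kappa=1$, and $q(\mu)=(\mu-\delta)^2\det(\mathbf I-\mu)$ at $\kappa=-1$. The last formula yields
\begin{gather}
\Delta(\pm\mu)=\theta_k\,q(\pm\mu)\quad\mbox{at}\quad z=z_k,\label{d1}\\
\Delta(\mu)q(-\mu)-\Delta(-\mu)q(\mu)=2d\mu\,|e|^2\det(L-z).\label{d2}
\end{gather}

Now consider the conserved polynomial
\[
S(z)=\frac{Z(\mu)q(-\mu)-Z(-\mu)q(\mu)}{2\mu},\qquad S(A_i)=D_iF_i .
\]
By (\ref{d2}), $S=S^0+\kappa\varepsilon|e|^2\det(L-z)$, where $S^0$ is built in the same way from $Z^0$. In particular $\deg S\le n-1$. By (\ref{bez}) and (\ref{d1}),
\[
S(z_k)=\theta_k^{-1}(m,\adj(L-z_k)m)=(p,\adj(L-z_k)p).
\]
Hence, on the dense set where the $z_k$ are coordinates, and so everywhere,
\begin{equation}\label{S}
S(z)=(p,\adj(L-z)\,p)+h\det(L-z)
\end{equation}
for some function $h$. Setting $z=A_i$ we obtain the first formula in (\ref{uhl}). It implies
\begin{equation}\label{wF}
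\sum_i w_iF_i=h\,(s,ws)-(p,G_wp)\qquad\mbox{for every } w .
\end{equation}

Since $\deg Z^0\le n-2$, the sum $\sum_i Z^0(I_i)/\prod_{j\ne i}(I_j-I_i)$ vanishes. Also $|e|^2(s,\mathbf B^{-2}s)=1$. This proves the second formula in (\ref{uhl}). The value of $h$ follows from (\ref{wF}) with $w=\mathbf B^{-2}$.

The relation between $\dot s$ and $(\g,M)$ does not involve $\varepsilon$, so to prove (\ref{sdot}) we may put $\varepsilon=0$. The leading coefficient of $Z^0$ gives $\langle M,\omega\rangle=-\sum I_iF_i/B_i^2$. At $\kappa=-1$ this equals $-\sum F_i/B_i$. By (\ref{wF}), $\langle M,\omega\rangle=(m,Ym)$, where
\[
Y=G\Theta^{-1}\quad(\kappa=1),\qquad Y=(s,\mathbf B^{-1}s)-G\Theta^{-1}\quad(\kappa=-1).
\]
The map $M\mapsto\omega$ is self-adjoint and $\langle s\wedge m',\omega\rangle=-(\omega s,m')$. Therefore $-\omega s=Ym$. Finally, the component of $M\g/|e|$ orthogonal to $s$ is $-(s,\mathbf B^{-1}s)m$. So (\ref{edot}) gives $\dot s=\kappa G\Theta^{-1}m$.
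\end{pf}

\section{Poisson brackets and separation of variables}

\subsection{Two compatible brackets}

According to Turiel \cite{tur}, a torsionless $(1,1)$ tensor field on a manifold defines a Poisson bivector on its cotangent bundle, compatible with the canonical one. Let $P$ and $P'$ be the pullbacks under $\Phi_\kappa$ of the canonical bivector and of the Turiel bivector of $L$. They are analytic and compatible on the whole of $\mathcal M_\kappa$. In the coordinates $z_k$ and $\mathrm p_k=(p,\partial_ks)$, the nonzero brackets are
\begin{equation}\label{br}
\{z_k,\mathrm p_k\}=1,\qquad \{z_k,\mathrm p_k\}'=z_k .
\end{equation}
Thus the $z_k$ are the eigenvalues of the recursion operator $P'P^{-1}$.

\begin{prop}\label{p-sep}
For $\kappa=\pm1$ and all $n$, $d$, $\varepsilon$, the integrals $F_i$ are in bi-involution,
\[
\{F_i,F_j\}=\{F_i,F_j\}'=0,
\]
and $n-1$ of them are independent. The variables $z_k,\mathrm p_k$ satisfy the separated relations
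\begin{equation}\label{sep}
4\,\mathrm p_k^2+\sum_{i=1}^n\frac{F_i}{A_i-z_k}=0,\qquad k=1,\dots,n-1,
\end{equation}
and the equations of motion
\begin{equation}\label{zdot}
\dot z_k=-4\kappa\,\frac{g_k}{\sqrt{\theta_k}}\;\frac{\det(\mathbf A-z_k)\,\mathrm p_k}{\Pi_k}.
\end{equation}
The regular common levels of the $F_i$ are unions of $(n-1)$-dimensional tori.
\end{prop}

\begin{pf}
By (\ref{S}) and (\ref{len}), $S(z_k)=-4\det(\mathbf A-z_k)\mathrm p_k^2$. This is (\ref{sep}). Equation (\ref{zdot}) follows from (\ref{sdot}) and (\ref{len}).

Relations (\ref{sep}), together with $\sum F_i/B_i^2=\kappa\varepsilon$, form a nondegenerate linear system for the $F_i$. Indeed, a solution of the homogeneous system corresponds to a polynomial $S$ proportional to $\det(L-z)$. For $\det(L-z)$ itself the last sum equals $|e|^{-2}\neq0$.

Differentiating this system, we see that the $\rd F_i$ span the same space as $n-1$ forms $\varphi_k=\xi_k\,\rd z_k+8\mathrm p_k\,\rd\mathrm p_k$, with some coefficients $\xi_k$. These forms are independent where all $\mathrm p_k\neq0$. Both bivectors (\ref{br}) vanish on every pair $\varphi_k,\varphi_l$. The levels are compact by (\ref{wF}) with $w=\mathbf A$, since $G_{\mathbf A}=\mathrm{Id}$. So the last statement is Liouville's theorem.
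\end{pf}

The curve $y^2=-\det(\mathbf A-z)S(z)$ generically has genus $n-1$. For the free Chaplygin ball $h=0$, and the genus is $n-2$.

\begin{rem}
In the physical momenta $\mathrm m_k=(m,\partial_ks)=c_k\mathrm p_k$, where $c_k=\sqrt{\theta_k}$, the first bracket is
\[
\{z_k,\mathrm m_l\}=c_k\delta_{kl},\qquad
\{\mathrm m_k,\mathrm m_l\}=\frac{c_l}{c_k}\,\frac{\partial c_k}{\partial z_l}\,\mathrm m_k-\frac{c_k}{c_l}\,\frac{\partial c_l}{\partial z_k}\,\mathrm m_l .
\]
With $c_2/c_1=1+\eta$, this is the form of the deformed Turiel bivector $P_\eta$ of \cite{ts11}. Any diagonal rescaling of momenta produces it, and no condition on torsion arises. Here the roles of the two $L$-tensors of \cite{ts11} are played by $\Theta^{1/2}$ and $L\Theta^{1/2}$, and it is their quotient that is torsionless. For $n=3$ a reduction of such brackets to the canonical one was given in \cite{ts13}.
\end{rem}

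\subsection{Mapping between the two systems}

For constant $h$, the functions (\ref{uhl}) are Uhlenbeck's integrals of the Neumann system \cite{mo80}. The two balls differ in the linear relation imposed on these integrals. This is an instance of the exchange of an integral and a coupling constant \cite{hgdr}.

\begin{prop}\label{p-map}
Consider the two balls with the same mass tensor and any two positive values of $d$. The diffeomorphism
\[
\Phi_1^{-1}\circ\Phi_{-1}:\ \mathcal M_{-1}\to\mathcal M_1
\]
preserves both Poisson brackets. It maps each nonempty level $\{F_i=f_i\}$ of the Borisov--Mamaev--Fedorov system with parameter $\varepsilon$ onto the level $\{F_i=f_i\}$ of the Chaplygin system with parameter
\[
\varepsilon'=\sum f_i=-\langle M,M\rangle-\varepsilon|e|^2 .
\]
\end{prop}

\begin{pf}
The brackets are preserved by construction. At a given point $(s,p)$, the second formula in (\ref{uhl}) determines $h$ uniquely. Hence the image of either level under $\Phi_{\pm1}$ is the set where the right-hand sides in the first formula, taken with the constant $h=\sum f_i$, equal $f_i$.
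\end{pf}

This is a mapping of the tori. We do not claim that it preserves the trajectories on them.

\section{Hamiltonization}

At $n=3$ both free systems become Hamiltonian on $\mathcal M_\kappa$ after a change of time \cite{ch03,bm01,bfm08}. In every higher dimension the answer is the opposite.

\begin{prop}\label{p-non}
Let $n\ge4$, $\kappa=\pm1$, $d>0$ and $\varepsilon=0$, and let $X$ be the vector field (\ref{eqm}) on $\mathcal M_\kappa$.
\begin{enumerate}
\item[(a)] There is no smooth symplectic form on $\mathcal M_\kappa\setminus\{M=0\}$ for which $X=\Lambda X_H$, with a smooth Hamiltonian $H$ and a smooth nowhere vanishing function $\Lambda$.
\item[(b)] There are invariant three-dimensional tori on which no homeomorphism takes the trajectories of $X$ to those of a linear flow. At $n=4$ they are among the regular tori of Proposition \ref{p-sep}.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section. As in Poincar\'e's method \cite{koz96}, the obstruction lies on resonant tori; for nonholonomic systems compare \cite{bbm11}. We show that the multipliers of the periodic orbits which fill such a torus vary from orbit to orbit. There is no small parameter. Instead we continue a Fourier coefficient analytically in the value of an integral of motion, until its contour is pinched \cite{pham}.

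\subsection{Resonant tori}

Write $a_1<a_2<a_3$ for $A_{n-2},A_{n-1},A_n$, and put $\chi(z)=\prod_{i=1}^3(a_i-z)$. The reflections in the coordinate hyperplanes are symmetries of (\ref{eqm}). So the four-dimensional manifold
\[
\mathcal N=\{s_j=p_j=0,\quad j\le n-3\}
\]
is invariant, and it carries the system with $n=3$. On $\mathcal N$ the eigenvalues of $L$ are the constants $A_j$, $j\le n-3$, and two variables $x\in[a_1,a_2]$, $y\in[a_2,a_3]$.

Fix $j\le n-3$ and put $a=A_j$. By (\ref{eig}), the eigenvalues of $G$ which correspond to $x$, $y$, $a$ are $g(y,a)$, $g(x,a)$, $g(x,y)$. Here $g$ is a symmetric function, affine in each argument. The same holds for $|e|^{-2}\Theta$, with a function $\phi$. To compute them we use (\ref{res}), the formulas
\[
I=\frac1\pi\int_0^\infty\Bigl(\frac1t-\frac1{t+I^2}\Bigr)\sqrt t\,\rd t,\qquad
\frac1{I+\delta}=\frac1\pi\int_0^\infty\frac{\sqrt t\,\rd t}{(t+\delta^2)(t+I^2)},
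\]
and the derivative of the second formula in $\delta$. With $\rho(t)=\sqrt t\,/\bigl(\pi(a+t)\chi(-t)\bigr)$ we get
\[
\begin{array}{lll}
\kappa=1:&\displaystyle g=\int_0^\infty(x+t)(y+t)\,\rho\,\rd t,&\phi=1+d\,g,\\[10pt]
\kappa=-1:&\displaystyle g=\int_0^\infty\frac{(x+t)(y+t)}{t+\delta^2}\,\rho\,\rd t,\quad&\displaystyle\phi=d\int_0^\infty\frac{(x+t)(y+t)}{(t+\delta^2)^2}\,\rho\,\rd t .
\end{array}
\]
Both functions are positive for $x,y>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{phi}
\phi=k_0\bigl((x-x_0)(y-x_0)+v_0\bigr)=k_0(y-x_0)\bigl(x-\iota(y)\bigr),\qquad
\iota(y)=x_0-\frac{v_0}{y-x_0},
\end{equation}
with $k_0>0$, $v_0>0$ and $x_0<0$. Put
\[
b=\iota(a),\qquad c_*=\iota(a_3),\qquad\mbox{so that}\quad b<c_*<0 .
\]
We need two properties.
\begin{enumerate}
\item[(i)] On the square $[c_*,a_3]^2$ we have $\phi>0$, except at the corners $(c_*,a_3)$ and $(a_3,c_*)$. This follows from (\ref{phi}).
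\item[(ii)] $g(\iota(y),y)\neq0$ for $y>0$. At $\kappa=1$ this value is $-1/d$. At $\kappa=-1$ the equation $\phi=0$ allows us to write it as $\int(\iota(y)+t)^2(y+t)(t+\delta^2)^{-2}\rho\,\rd t>0$.
\end{enumerate}

On $\mathcal N$ the polynomial $S$ is divisible by $\prod_{j\le n-3}(A_j-z)$. We consider the levels on which the quotient is
\[
S_c(z)=(c-z)\lambda_c(z),\qquad a_1<c<a_2,
\]
where $\lambda_c=1$ at $\kappa=1$, and
\[
\lambda_c(z)=\int_0^\infty\frac{(c+t)(z+t)(a+t)}{(t+\delta^2)^2}\,\rho\,\rd t\qquad\mbox{at}\quad\kappa=-1 .
\]
This choice satisfies $\sum F_i/B_i^2=0$. At $\kappa=-1$ that sum is proportional to the integral of $S_c(-t)(a+t)(t+\delta^2)^{-2}\rho$, which vanishes by antisymmetry. In the same case $\lambda_c(z)$ is a positive multiple of $(c-b)(z-b)+v_1$ with $v_1>0$. So $\lambda_c(z)>0$ for $c,z\ge b$. Put
\[
Q(z)=\chi(z)S_c(z)=(z-c)(z-a_1)(z-a_2)(z-a_3)\lambda_c(z),\qquad f(z)=\frac{g(z,a)}{\sqrt{\phi(z,a)}} .
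\]
The functions $Q$ and $f$, and the number $b$, do not depend on $j$.

The roots of $Q$ are simple, so the level is regular and consists of two-dimensional tori. Let $\mathbb T_c$ be one of them. In the time
\[
\rd\tau=\frac{2f(x)f(y)}{|e|\,(y-x)}\,\rd t,
\]
equations (\ref{zdot}) become
\[
\frac{\rd x}{\rd\tau}=\pm\frac{\sqrt{-Q(x)}}{f(x)},\qquad \frac{\rd y}{\rd\tau}=\pm\frac{\sqrt{-Q(y)}}{f(y)} .
\]
Let $x(\tau)$ and $y(\tau)$ be the even periodic solutions with $x(0)=a_1$ and $y(0)=a_3$. Their periods are
\[
T_1=2\int_{a_1}^c\frac{f\,\rd z}{\sqrt{|Q|}},\qquad T_2=2\int_{a_2}^{a_3}\frac{f\,\rd z}{\sqrt{|Q|}} .
\]
The orbits on $\mathbb T_c$ are given by $(x(\tau),y(\tau+u))$ with constant $u$. Put
\[
\sigma=T_2-T_1,\qquad \xi=2\pi/\sigma .
\]
We call $c$ \emph{resonant} if $T_1/\sigma$ passes through an integer other than $0$ and $-1$ at $c$. Then $\xi T_1$ and $\xi T_2$ are nonzero multiples of $2\pi$, and all orbits on $\mathbb T_c$ are closed with a common $\tau$-period $T$.

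By the reflection symmetry, the variational equations normal to $\mathcal N$ split into planar systems for the pairs $(s_j,p_j)$. Each of them conserves the quadratic part of $F_j$. By (\ref{uhl}), (\ref{jac}) and (\ref{S}), this part has the form
\[
U\,(p_j-U_1s_j)^2+\frac{C^2}{U}\,s_j^2,\qquad U=\frac{(x-a)(y-a)}{\chi(a)}>0,\qquad C^2=\frac{S_c(a)}{\chi(a)}>0,
\]
where $U_1$ is a function on $\mathbb T_c$. So the vector with components $Cs_j/\sqrt U$ and $\sqrt U(p_j-U_1s_j)$ only rotates. Its angular velocity can be read from the coefficient of $p_j$ in $\dot s_j$. By (\ref{sdot}) this coefficient is $\kappa g(x,y)/(|e|\sqrt{\phi(x,y)})$, and the angular velocity is $\pm C/U$ times it. Hence the monodromy in the $j$-th normal plane is the rotation by the angle
\[
\vartheta_j(u)=C_j\int_0^TV\bigl(x(\tau),y(\tau+u)\bigr)\,\rd\tau,\qquad
V=\frac{(y-x)\,g(x,y)}{(x-a)(y-a)\sqrt{\phi(x,y)}\,f(x)f(y)},
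\]
with a constant $C_j\neq0$.

The difference $g(x,y)g(a,a)-g(x,a)g(y,a)$ is a constant multiple of $(x-a)(y-a)$. Therefore
\[
V_0=\frac{(y-x)\,g(x,y)\sqrt{\phi(a,a)}}{(x-a)(y-a)\,g(x,a)\,g(y,a)}
\]
is the sum of a function of $x$ and a function of $y$. Its contribution to $\vartheta_j$ does not depend on $u$. We set
\begin{equation}\label{ker}
\mathcal K=(V-V_0)f(x)f(y)=\frac{(y-x)\,g(x,y)}{(x-a)(y-a)}
\left(\frac1{\sqrt{\phi(x,y)}}-\sqrt{\frac{\phi(a,a)}{\phi(x,a)\phi(y,a)}}\,\right).
\end{equation}
This kernel is antisymmetric. The bracket vanishes at $x=a$ and at $y=a$. So by (i), $\mathcal K$ is analytic on $[c_*,a_3]^2$ away from the two corners.

At a resonant $c$, the Fourier coefficient $\int_0^{T_2}\vartheta_j(u)e^{\mathrm i\xi u}\rd u$ is a nonzero multiple of
\begin{equation}\label{four}
\int_{a_1}^c\!\int_{a_2}^{a_3}\mathcal K(x,y)\cos\xi\tau_1\,\cos\xi\tau_2\;\frac{\rd y\,\rd x}{\sqrt{Q(x)Q(y)}} .
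\end{equation}
Here $\tau_1$ and $\tau_2$ are the integrals of $f\,\rd z/\sqrt{-Q}$ from $a_1$ to $x$ and from $y$ to $a_3$.

\subsection{Analytic continuation}

Now let $c$ be real with $b<c<a_3$. Let $\mathcal C$ be a counterclockwise loop close to the segment $[\min(c,a_1),a_3]$. Take the branch of $\sqrt Q$ on $\mathcal C$ which is positive to the right of $a_3$. The formula
\[
\mathrm i\sigma(c)=\oint_{\mathcal C}\frac{f\,\rd z}{\sqrt Q}
\]
continues $\sigma$ holomorphically to a neighbourhood of $(b,a_3)$. For $c<a_1$ we still have $\sigma=T_2-T_1$, where $T_1$ is now taken over $[c,a_1]$. As $c\downarrow b$, the integral $T_1$ diverges by (ii), while $T_2$ stays bounded. Thus $\sigma\not\equiv0$.

If $\sigma\ne0$, the function
\[
E(z)=\exp\Bigl(\xi\int_{a_3}^z\frac{f\,\rd z}{\sqrt Q}\Bigr)
\]
is single-valued on $\mathcal C$. Define
\[
\mathcal J_j(c)=\oint_{\mathcal C}\oint_{\mathcal C}\mathcal K(x,y)\,\frac{E(x)}{E(y)}\,\frac{\rd x}{\sqrt{Q(x)}}\,\frac{\rd y}{\sqrt{Q(y)}} .
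\]
This function is holomorphic in a neighbourhood of $(c_*,a_3)$ with the zeros of $\sigma$ removed, which is a connected set.

For real $c<a_2$, let us shrink $\mathcal C$ onto the real axis. There are two cuts, where $Q<0$, and a gap between them. Let $\eta>0$ be the integral of $f\,\rd z/\sqrt{|Q|}$ over the gap. The value of $E$ is $1$ at $a_3$. At the left end of the segment it is $\exp\xi(\eta+\mathrm i\sigma/2)=-e^{\xi\eta}$. Adding the two sides of each cut, the form $E^{\pm1}\rd z/\sqrt Q$ gives
\[
2\mathrm i\,e^{\pm\xi\eta}\cos\xi\tau_1\,\frac{\rd z}{\sqrt{|Q|}}\quad\mbox{on the left cut},\qquad
2\mathrm i\cos\xi\tau_2\,\frac{\rd z}{\sqrt{|Q|}}\quad\mbox{on the right cut}.
\]
Here $\tau_1$ is measured from the left end. Since $\mathcal K$ is antisymmetric, the product of a cut with itself contributes nothing. The two mixed products together give the integral of
\begin{equation}\label{dens}
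-8\sinh(\xi\eta)\;\mathcal K(x,y)\cos\xi\tau_1\cos\xi\tau_2\;\frac{\rd x\,\rd y}{\sqrt{Q(x)Q(y)}},
\end{equation}
with $x$ on the left cut and $y$ on the right cut. At a resonant $c$ the function $E$ has no jump across the gap, so the gap contributes nothing. In this case $\mathcal J_j(c)$ is $-8\sinh(\xi\eta)$ times (\ref{four}). Consequently,
\begin{equation}\label{crit}
\mbox{if $c$ is resonant and $\mathcal J_j(c)\neq0$, then $\vartheta_j$ is not constant.}
\end{equation}

\begin{lem}\label{l-pinch}
The function $\mathcal J_j$ is not identically zero.
\end{lem}

\begin{pf}
Let $\ell=c-c_*>0$ be small. We press $\mathcal C$ onto the real axis near its two ends $c$ and $a_3$, and keep the rest of it close to the axis. By (i), at $\ell=0$ the only zeros of $\phi$ on $\mathcal C\times\mathcal C$ are the two corners.

Remove small neighbourhoods of the corners. The remaining integral, in which the left end of the loop moves with $c$, continues to a single-valued holomorphic function in a punctured disc $0<|\ell|<\ell_0$. The puncture is needed only if $\sigma(c_*)=0$. The same is true of the whole contribution of the second term in the bracket in (\ref{ker}).

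Near the corner $(c,a_3)$ use the coordinates $\alpha=x-c$ and $\beta=c_*-\iota(y)$. By (\ref{phi}), $\phi$ is $\alpha+\beta+\ell$ times a positive analytic function. By (\ref{dens}), the part of $\mathcal J_j$ not yet accounted for is
\[
-8\sinh(\xi\eta)\iint_{\alpha,\beta\ge0,\ \alpha+\beta\le r}\frac{\psi(\alpha,\beta,c)\,\rd\alpha\,\rd\beta}{\sqrt{\alpha\beta\,(\alpha+\beta+\ell)}},
\qquad \psi=\psi_0\cos\xi\tau_1\cos\xi\tau_2,
\]
with a small fixed $r>0$. The factor $\psi_0$ is real analytic, and $\psi_0(0,0,c_*)\ne0$ by (ii). The cosines are holomorphic in $\alpha$ and $\beta$, because $\tau_1^2$ and $\tau_2^2$ are. So the function
\[
\Psi(v,c)=\int_0^1\frac{\psi\bigl(vt,v(1-t),c\bigr)}{\sqrt{t(1-t)}}\,\rd t
\]
is holomorphic for small $v$ and $0<|\ell|<\ell_0$. The double integral equals
\[
\int_0^r\frac{\Psi(v,c)\,\rd v}{\sqrt{v+\ell}}=\int_{-\ell}^r\frac{\Psi(v,c)\,\rd v}{\sqrt{v+\ell}}-\sqrt\ell\int_0^1\frac{\Psi(-\ell t,c)}{\sqrt{1-t}}\,\rd t .
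\]
The first term on the right is single-valued in $\ell$, as the substitution $v=-\ell+(r+\ell)t$ shows. Thus $\mathcal J_j=J'+\sqrt\ell\,J''$, with $J'$ and $J''$ single-valued and
\[
J''=8\sinh(\xi\eta)\int_0^1\frac{\Psi(-\ell t,c)}{\sqrt{1-t}}\,\rd t .
\]

For small $\ell>0$, this expression involves only points with $\alpha,\beta\le0$, that is, with $x\le c$ and $y\ge a_3$. There $Q\ge0$, so $\tau_1$ and $\tau_2$ are purely imaginary. Since $\xi$ is real, both cosines are at least $1$. Hence $\psi$ has constant sign and $J''\neq0$. So $\mathcal J_j$ changes under continuation around $c_*$, and it cannot vanish identically.
\end{pf}

\begin{lem}\label{l-res}
There is a resonant $c\in(a_1,a_2)$ at which none of the functions $\vartheta_1,\dots,\vartheta_{n-3}$ is constant.
\end{lem}

\begin{pf}
Let $k\ge0$ be the order of vanishing of $\sigma$ at $a_2$, and put $\zeta=1/(a_2-c)$. The product $\mathcal J=\prod_j\mathcal J_j$ is holomorphic for large $|\zeta|$. By Lemma \ref{l-pinch} it is not identically zero. We can use one fixed loop $\mathcal C$ for all these $c$, so $\ln|\mathcal J|\le\mathrm{const}\,|\zeta|^k$. Hence $\mathcal J$ has $O(\varrho^k)$ zeros with $\varrho_0\le|\zeta|\le\varrho$. For $k>0$ this is Jensen's formula, and for $k=0$ the singularity at infinity is removable.

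On the other hand, $T_1$ grows like $\ln\zeta$ as $c\uparrow a_2$. So $|T_1/\sigma|$ grows like $\zeta^k\ln\zeta$, and the same range contains at least $\mathrm{const}\,\varrho^k\ln\varrho$ resonant values. Thus $\mathcal J\neq0$ at some of them, and (\ref{crit}) applies.
\end{pf}

\subsection{End of the proof}

Fix $c_0$ as in Lemma \ref{l-res}. Let $H_1,H_2$ be two of the integrals which define $\mathbb T_{c_0}$ regularly in $\mathcal N$.

\begin{pf}[Proof of Proposition \ref{p-non}(a)]
Suppose that $X=\Lambda X_H$. The ratio $T_1/T_2$ is analytic and not constant in $c$, since $T_1/\sigma$ is unbounded. So the tori in $\mathcal N$ which have dense orbits accumulate at $\mathbb T_{c_0}$. The integral $H$ is constant on each of them, and hence on $\mathbb T_{c_0}$.

The functions $\vartheta_j$ are analytic and not constant. Therefore there is an open band of orbits on $\mathbb T_{c_0}$ where all $\vartheta_j\notin2\pi\mathbb Z$ and $\vartheta_1'\neq0$. The monodromy of an orbit, taken modulo $X$, does not depend on the choice of time. It is the direct sum of a map tangent to $\mathcal N$ and the rotations by the angles $\vartheta_j$. So on the band every invariant vector is tangent to $\mathcal N$, and the differential of every integral vanishes on the normal planes.

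It follows that on the band $\rd H$ is a nonzero linear combination of $\rd H_1$ and $\rd H_2$. Narrowing the band, we can choose $F\in\{H_1,H_2\}$ with $\rd F\wedge\rd H\neq0$ there. The field $X_F$ commutes with $X_H$. Hence it is invariant under the monodromy, and so is tangent to $\mathcal N$. It annihilates $\rd F$ and $\rd H$, and so is tangent to $\mathbb T_{c_0}$. It is not parallel to $X$.

Thus the flow of $X_F$ carries an orbit of the band to the neighbouring orbits and conjugates their monodromies. Their multipliers must then be constant. This contradicts $\vartheta_1'\ne0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{p-non}(b)]
We restrict the system to the last four coordinates, so we may assume that $n=4$. Near $\mathbb T_{c_0}$ the integral $F_1$ vanishes on $\mathcal N$ and has a positive definite normal Hessian. By the Morse lemma with parameters, there are normal polar coordinates $(r,\varphi)$ with $F_1=r^2$. The field $X$ is smooth in them up to $r=0$.

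Give $H_1$ and $H_2$ the values which they take on $\mathbb T_c$, with $c$ close to $c_0$, and fix a small $r>0$. This defines a regular invariant three-dimensional torus. Consider the return map to a section with coordinates $(u,\varphi)$, over the number of turns which closes the orbits of $\mathbb T_{c_0}$. It has the form
\[
(u,\varphi)\mapsto\bigl(u+\nu(c)+O(r),\ \varphi+\vartheta(u,c)+O(r)\bigr).
\]
Here $\nu$ changes sign at $c_0$, and $\vartheta(u,c_0)=\vartheta_1(u)$.

Choose $u_0$ with $\vartheta_1'(u_0)\neq0$ and $l\,\vartheta_1(u_0)=2\pi k$ for some integers $k$ and $l>0$. Take the $l$-th iterate at $\varphi=0$, on a suitable small rectangle around $(u_0,c_0)$. At $r=0$ its displacement in $u$ has opposite signs on one pair of opposite sides. Its displacement in $\varphi$, minus $2\pi k$, has opposite signs on the other pair. These signs persist for small $r$. By the Poincar\'e--Miranda theorem, both quantities vanish at some point $(u,c)$ of the rectangle.

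The corresponding torus contains a closed orbit. If its trajectories were those of a linear flow, all of them would be closed and homologous. The displacement in $\varphi$ would then be $2\pi k$ everywhere on the section. But it differs from $2\pi k$ on the sides of the rectangle.
\end{pf}

\section{Conclusion}

The compatible Poisson brackets and the separation of variables of \cite{ts11} have counterparts in every dimension, for a rigid body with distinct moments and in the presence of the Brun field. They come from the canonical and Turiel brackets through a single change of momenta, $p=\Theta^{-1/2}m$. The same change gives a mapping between the two systems on the zero level.

For $n\ge4$ the factors $g_k/\sqrt{\theta_k}$ in (\ref{zdot}) cannot be removed by a change of time. So a Poisson bracket for which the integrals are in involution, even together with a separation of variables, does not imply that the equations of motion can be Hamiltonized. On $\mathcal M_\kappa$, and for mass tensors with distinct eigenvalues, this answers the Hamiltonization questions of \cite{jo10,jo18} for $\kappa=\pm1$ in the negative.

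We have not treated nonzero levels of the linear integral, repeated eigenvalues of $\mathbf I$, or the analogue of Proposition \ref{p-non} at $\varepsilon\neq0$.

\begin{thebibliography}{99}

\bibitem{bbm11} A.V. Bolsinov, A.V. Borisov, I.S. Mamaev, Hamiltonization of nonholonomic systems in the neighborhood of invariant manifolds, Regul. Chaotic Dyn. 16 (2011), 443--464.

\bibitem{bf95} A.V. Borisov, Yu.N. Fedorov, On two modified integrable problems in dynamics, Moscow Univ. Mech. Bull. 50 (1995), no. 6, 16--18.

\bibitem{bfm08} A.V. Borisov, Yu.N. Fedorov, I.S. Mamaev, Chaplygin ball over a fixed sphere: explicit integration, Regul. Chaotic Dyn. 13 (2008), 557--571; arXiv:0812.4718.

\bibitem{bm01} A.V. Borisov, I.S. Mamaev, Chaplygin's ball rolling problem is Hamiltonian, Math. Notes 70 (2001), 720--723.

\bibitem{bm02} A.V. Borisov, I.S. Mamaev, The rolling motion of a rigid body on a plane and a sphere. Hierarchy of dynamics, Regul. Chaotic Dyn. 7 (2002), 177--200.

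\bibitem{bm13} A.V. Borisov, I.S. Mamaev, Topological analysis of an integrable system related to the rolling of a ball on a sphere, Regul. Chaotic Dyn. 18 (2013), 356--371.

\bibitem{ch03} S.A. Chaplygin, On a ball's rolling on a horizontal plane, Mat. Sb. 24 (1903), 139--168.

\bibitem{fk95} Yu.N. Fedorov, V.V. Kozlov, Various aspects of $n$-dimensional rigid body dynamics, Amer. Math. Soc. Transl. Ser. 2, 168 (1995), 141--171.

\bibitem{gj19} B. Gaji\'c, B. Jovanovi\'c, Nonholonomic connections, time reparametrizations, and integrability of the rolling ball over a sphere, arXiv:1805.10610.

\bibitem{gn19} L.C. Garc\'{\i}a-Naranjo, Integrability of the $n$-dimensional axially symmetric Chaplygin sphere, arXiv:1906.00261.

\bibitem{hgdr} J. Hietarinta, B. Grammaticos, B. Dorizzi, A. Ramani, Coupling-constant metamorphosis and duality between integrable Hamiltonian systems, Phys. Rev. Lett. 53 (1984), 1707--1710.

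\bibitem{jo10} B. Jovanovi\'c, Hamiltonization and integrability of the Chaplygin sphere in $\mathbb R^n$, J. Nonlinear Sci. 20 (2010), 569--593; arXiv:0902.4397.

\bibitem{jo18} B. Jovanovi\'c, Rolling balls over spheres in $\mathbb R^n$, Nonlinearity 31 (2018), 4006--4030; arXiv:1804.03697.

\bibitem{koz85} V.V. Kozlov, On the integration theory of equations of nonholonomic mechanics, arXiv:nlin/0503027.

\bibitem{koz96} V.V. Kozlov, Symmetries, Topology and Resonances in Hamiltonian Mechanics, Springer, 1996.

\bibitem{man} S.V. Manakov, Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body, Funct. Anal. Appl. 10 (1976), 328--329.

\bibitem{mo80} J. Moser, Various aspects of integrable Hamiltonian systems, in: Dynamical Systems (Bressanone, 1978), Progr. Math. 8, Birkh\"auser, 1980, 233--289.

\bibitem{pham} F. Pham, Singularities of Integrals, Springer, 2011.

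\bibitem{ts11} A.V. Tsiganov, One invariant measure and different Poisson brackets for two nonholonomic systems, arXiv:1106.1952.

\bibitem{ts13} A.V. Tsiganov, On generalized nonholonomic Chaplygin sphere problem, arXiv:1211.3219.

\bibitem{tur} F.-J. Turiel, Structures bihamiltoniennes sur le fibr\'e cotangent, C. R. Acad. Sci. Paris S\'er. I 315 (1992), 1085--1088.

\end{thebibliography}
\end{document}
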